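\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\ry}{\mathrm{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1 \,|\, #2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\AdS}{AdS}
\DeclareMathOperator{\Ein}{Ein}

\begin{document}

\title[Anosov AdS representations: a short proof]
{A short proof that Anosov AdS representations are quasi-Fuchsian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
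Consider a torsion free uniform lattice $\Gamma$ of $\SO_0(1,n)$. A theorem of
Q.~M\'erigot states that an Anosov representation $\Gamma\to\SO_0(2,n)$ is
\textit{quasi-Fuchsian}: it is injective, its image is discrete, and it leaves
invariant an acausal sphere of the Einstein universe. We give a short proof
from the definition, in which one application of the Cauchy--Schwarz
inequality replaces the study of stable leaves, attracting fixed points and
periodic orbits. The proof produces a sign, which is positive if $n\geq3$. For
$n=2$ both signs occur, and the statement is true only up to an automorphism of
$\SO_0(2,2)$. We also show directly that the associated spacetime is globally
hyperbolic and spatially compact.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$ and a torsion free uniform lattice $\Gamma$ of $\SO_0(1,n)$, the
subscript standing for the identity component. In hyperbolic geometry, a
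faithful and discrete representation of $\Gamma$ into $\SO_0(1,n+1)$ is called
quasi-Fuchsian when it has an invariant topological $(n-1)$-sphere in
$\partial\HH^{n+1}$. For the group $\SO_0(2,n)$, the anti-de Sitter space
$\AdS_{n+1}$ and the Einstein universe $\Ein_n$ take the place of $\HH^{n+1}$
and of its boundary. A representation $\rho:\Gamma\to\SO_0(2,n)$ is
\textit{quasi-Fuchsian} when it is faithful and discrete and has an invariant
\textit{acausal} topological $(n-1)$-sphere in $\Ein_n$.

Let $\cY\subset\Ein_n\times\Ein_n$ be the set of pairs of endpoints of
spacelike geodesics. The main result of \cite{merigot}, later included in
\cite{BM}, is that the $(\SO_0(2,n),\cY)$-Anosov representations, in the sense
of F.~Labourie \cite{labourie}, are quasi-Fuchsian. Such a representation comes
with two maps $\ell^\pm:\T^1\HH^n\to\Ein_n$, and the main task is to show that
both arise from a single map defined on $\partial\HH^n$. The existing
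arguments are the following:

-- in \cite[\S~5.3]{merigot}, Q.~M\'erigot first notes that $\ell^+$ and
$\ell^-$ are constant on stable and unstable leaves. He identifies their values
on periodic orbits as attracting and repelling fixed points, discusses the
uniqueness of these points, and concludes by density of periodic orbits.

-- O.~Guichard and A.~Wienhard \cite{GW} construct the boundary maps for all
hyperbolic groups, and prove that Anosov representations are quasi-isometric
embeddings, hence discrete. J.~Bochi, R.~Potrie and A.~Sambarino \cite{BPS}
translate the Anosov property into a dominated splitting of a flat vector
bundle, and such splittings are unique \cite[Proposition~2.1]{BPS}.

-- Either theory gives a transverse limit set in the projectivized isotropic
cone. J.~Danciger, F.~Gu\'eritaud and F.~Kassel prove, through the
connectedness of a space of triples, that a closed connected transverse set is
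negative (that is, acausal) or positive \cite[Proposition~1.10]{DGK}.

Our purpose is to give a proof which needs none of these results. The
statement requires some care when $n=2$. The involution
$\sigma(u,v,x_1,x_2)=(x_1,x_2,u,v)$ of $\RR^{2,2}$ changes the sign of the
quadratic form, and therefore normalizes $\SO_0(2,2)$. We put
$\rho^\sigma:=\sigma\rho\sigma$.

\begin{theo}\label{thm.main}
Let $\rho:\Gamma\to\SO_0(2,n)$ be $(\SO_0(2,n),\cY)$-Anosov. If $n\geq3$, then
$\rho$ is quasi-Fuchsian. If $n=2$, then exactly one of $\rho$ and
$\rho^\sigma$ is quasi-Fuchsian.
\end{theo}

Theorem~1.1 of \cite{merigot} makes no exception for $n=2$, but the exception
is necessary: if $\rho_0$ is Fuchsian, then $\rho_0^\sigma$ is Anosov and is
not quasi-Fuchsian (Remark~\ref{rk.example}). The same alternative between a
quadratic form and its opposite appears in \cite[Theorem~1.7]{DGK}.

Here is the proof in outline. To a point $a$ of $\partial\HH^n$ we attach a
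sequence $g_k$ in $\rho(\Gamma)$. The Anosov contraction, written in a suitable
norm, says that $|g_kz|\,|g_kw|\to0$ for all $w\in z^\perp$, whenever $z$
represents the value of $\ell^+$ on a geodesic going to $a$, or of $\ell^-$ on a
geodesic coming from $a$. By the Cauchy--Schwarz inequality, two vectors with
this property are collinear. This shows at once that $\ell^+$ and $\ell^-$
factor through $\partial\HH^n$ and that they agree up to sign. The principle
that a contraction property singles out one direction is classical, and the
uniqueness of dominated splittings is the closest instance known to us. The
gain comes from the quadratic form: there is no splitting to build, and the
rate of contraction plays no role.

Quasi-Fuchsian representations matter in Lorentzian geometry because, as in
the work of G.~Mess \cite{mess}, they are holonomies of globally hyperbolic
spacetimes with compact Cauchy hypersurfaces (GHC spacetimes). This property is
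sometimes made part of the definition, so we reprove it in \S~\ref{sec.ghc}.
That section is not used in the proof of Theorem~\ref{thm.main}.

\section{Preliminaries}

\subsection{Anti-de Sitter space and Einstein universe}
We write $\RR^{2,n}$ for $\RR^{n+2}$ with the form
$\mathrm q=-u^2-v^2+x_1^2+\dots+x_n^2$, and $\sca{\cdot}{\cdot}$ for its polar
form, to which all orthogonals refer. Let $|\cdot|$ be the standard Euclidean
norm. The Cauchy--Schwarz inequality gives $|\sca{z}{w}|\leq|z|\,|w|$, hence
\begin{equation}\label{eq.cs}
|\sca{z}{w}|\leq|gz|\,|gw|\qquad\text{for every }g\in\SO_0(2,n).
\end{equation}

The space $\AdS_{n+1}$ is the quadric $\{\mathrm q=-1\}$. Its boundary $\Ein_n$
is the space of isotropic \textit{rays}, and $\SS(z)$ denotes the ray through
$z$. The sign of the scalar product of two rays is well defined. A spacelike
geodesic $\cosh(t)x+\sinh(t)\dot x$ has endpoints $\SS(x\pm\dot x)$, so that
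\[
\cY=\{(\zeta^+,\zeta^-)\in\Ein_n\times\Ein_n\;;\;\sca{\zeta^+}{\zeta^-}<0\}.
\]

\subsection{Acausal spheres}
Every isotropic ray meets $\SS^1\times\SS^{n-1}\subset\RR^2\times\RR^n$ once.
This identifies $\Ein_n$ with $\SS^1\times\SS^{n-1}$, the conformal structure
being $-d\theta^2+ds^2$. If $d$ is the spherical distance, then
\begin{equation}\label{eq.cos}
\sca{(\alpha,\beta)}{(\alpha',\beta')}
=\cos d(\beta,\beta')-\cos d(\alpha,\alpha').
\end{equation}
Two points $(\theta,\ry)$, $(\theta',\ry')$ of the covering
$\RR\times\SS^{n-1}$ are causally related if and only if
$|\theta-\theta'|\geq d(\ry,\ry')$. A subset of $\Ein_n$ is \textit{acausal} if
it is the projection of a set in which no two distinct points are causally
related. We call a map \textit{contracting} if it strictly decreases the
distance between any two distinct points.

\begin{lemma}\label{le.sphere}
Let $\xi:\SS^{n-1}\to\Ein_n$ be continuous.
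\begin{enumerate}
\item If $\sca{\xi(a)}{\xi(b)}<0$ for all $a\neq b$, the image of $\xi$ is an
acausal $(n-1)$-sphere. More precisely, it is the projection of the graph of a
contracting function $f:\SS^{n-1}\to\RR$.
\item If $\sca{\xi(a)}{\xi(b)}>0$ for all $a\neq b$, then $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=(\alpha,\beta)$. In the first case, \eqref{eq.cos} gives
$d(\alpha(a),\alpha(b))<d(\beta(a),\beta(b))\leq\pi$ for $a\neq b$. Hence
$\beta$ is injective, and is a homeomorphism of $\SS^{n-1}$ by invariance of
domain. The image of $\alpha$ is compact, connected and without antipodal
pairs. It is thus an arc of length $<\pi$, which lifts isometrically to $\RR$,
and we take $f=\alpha\circ\beta^{-1}$. In the second case, \eqref{eq.cos} shows
that $\alpha$ embeds $\SS^{n-1}$ in a circle.
\end{proof}

By \eqref{eq.cos}, item (1) applies to any parametrization of an acausal
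$(n-1)$-sphere; so all of these spheres are graphs.

\subsection{A norm on the tangent spaces of $\Ein_n$}\label{sub.norm}
Represent a point $y$ of $\cY$ by isotropic vectors $(z^+,z^-)$ with
$\sca{z^+}{z^-}=-1$. The space $W:=\{z^+,z^-\}^\perp$ has signature $(1,n-1)$,
and $(z^\pm)^\perp=W\oplus\RR z^\pm$. Since $(z^-)^\perp$ is the tangent space
of the isotropic cone at $z^-$, every vector tangent to $\Ein_n$ at $\SS(z^-)$
is $\nu=\mathrm d_{z^-}\SS(w)$ for a unique $w\in W$. Put
\[
N_y(\nu):=|z^+|\,|w|.
\]
Replacing $(z^+,z^-)$ by $(\lambda^{-1}z^+,\lambda z^-)$ replaces $w$ by
$\lambda w$. So $N_y$ is a well defined norm, depending continuously on $y$.
For $g\in\SO_0(2,n)$ the definition gives
\begin{equation}\label{eq.norm}
N_{gy}(g\nu)=|gz^+|\,|gw|.
\end{equation}

\subsection{The geodesic flow}\label{sub.flow}
Let $\phi^t$ be the geodesic flow of $\T^1\HH^n$. For $p\in\T^1\HH^n$, we
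denote by $-p$ the opposite vector, and by $p^+$, $p^-$ the forward and backward
endpoints of its geodesic. We need two elementary facts:
\begin{enumerate}
\item[(a)] Two unit speed geodesic rays with the same endpoint stay at bounded
distance from each other.
\item[(b)] $\Gamma$ acts freely and properly discontinuously on the triples of
distinct points of $\partial\HH^n$. Indeed, projecting the third point on the
geodesic joining the first two is a continuous equivariant map to $\HH^n$.
\end{enumerate}

\section{Anosov representations are quasi-Fuchsian}

\subsection{Anosov representations}
We use Labourie's definition in the form given in \cite[Remark~5.4]{merigot};
see also \cite[\S~2.1]{GW}.

\begin{defi}\label{def.anosov}
A representation $\rho:\Gamma\to\SO_0(2,n)$ is
\textit{$(\SO_0(2,n),\cY)$-Anosov} if there are a continuous,
$\rho$-equivariant, $\phi^t$-invariant map
$\ell=(\ell^+,\ell^-):\T^1\HH^n\to\cY$, continuous $\rho$-equivariant families
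of norms $\Vert\cdot\Vert_p$ on the spaces $\T_{\ell^\pm(p)}\Ein_n$, and
constants $A,c>0$ such that, for all $p$ and all $t\geq0$:
\begin{align*}
\Vert\nu\Vert_{\phi^{t}(p)}&\leq Ae^{-ct}\Vert\nu\Vert_p
&&\text{if }\nu\in\T_{\ell^-(p)}\Ein_n,\\
\Vert\nu\Vert_{\phi^{-t}(p)}&\leq Ae^{-ct}\Vert\nu\Vert_p
&&\text{if }\nu\in\T_{\ell^+(p)}\Ein_n.
\end{align*}
\end{defi}

\begin{remark}\label{rk.reverse}
Since $-\phi^t(p)=\phi^{-t}(-p)$, the map $p\mapsto(\ell^-(-p),\ell^+(-p))$,
with the norms $\Vert\cdot\Vert_{-p}$, satisfies the definition too.
\end{remark}

\subsection{The two limit maps agree up to sign}
From now on $\rho$ and $\ell^\pm$ are as in Definition~\ref{def.anosov}.

\begin{prop}\label{pro.xi}
There are a continuous $\rho$-equivariant map $\xi:\partial\HH^n\to\Ein_n$ and
a sign $\eps=\pm1$ such that $\ell^+(p)=\xi(p^+)$ and
$\ell^-(p)=\eps\,\xi(p^-)$ for every $p$.
\end{prop}

The proof rests on one lemma. Fix $a\in\partial\HH^n$. By cocompactness there
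is a sequence $\gamma_k$ in $\Gamma$ such that $\gamma_k\phi^k(p)$ is bounded
for one vector $p$ with $p^+=a$. By \S~\ref{sub.flow}\,(a), the same sequence
works for \textit{every} such vector. Put $g_k:=\rho(\gamma_k)$.

\begin{lemma}\label{le.decay}
Suppose that $p^+=a$, and let $z$ represent $\ell^+(p)$ or $\ell^-(-p)$. Then
$|g_kz|\,|g_kw|\to0$ for every $w\in z^\perp$.
\end{lemma}

\begin{proof}
By Remark~\ref{rk.reverse} we may assume that $z$ represents $\ell^+(p)$. We use
\S~\ref{sub.norm} with $y=\ell(p)$ and $z^+=z$. The vectors
$p_k:=\gamma_k\phi^k(p)$ stay in a compact set, so
$N_{\ell(p_k)}\leq C\Vert\cdot\Vert_{p_k}$ for some constant $C$. Moreover
$\ell(p_k)=g_ky$. For $w\in W$ and $\nu=\mathrm d_{z^-}\SS(w)$,
\eqref{eq.norm} gives
\[
|g_kz|\,|g_kw|=N_{\ell(p_k)}(g_k\nu)\leq C\Vert g_k\nu\Vert_{p_k}
=C\Vert\nu\Vert_{\phi^k(p)}\longrightarrow0 .
\]
If we choose $w\in W$ with $\mathrm q(w)=-1$, then $|g_kw|\geq1$ by
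\eqref{eq.cs}; hence $|g_kz|\to0$. The conclusion therefore holds for $w=z$ as
well, and so on all of $z^\perp=W\oplus\RR z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro.xi}]
Let $p$, $p'$ have the same forward endpoint $a$, and let $z$, $z'$ represent
$\ell^+(p)$, $\ell^-(-p')$. If $z$ and $z'$ are not collinear, the hyperplanes
$z^\perp$ and $z'^\perp$ are distinct. We can then choose $w\in z^\perp$ and
$w'\in z'^\perp$ with $\sca{z}{w'}=\sca{z'}{w}=1$. By \eqref{eq.cs} and
Lemma~\ref{le.decay},
\[
1=\sca{z}{w'}\sca{z'}{w}\leq
\bigl(|g_kz|\,|g_kw|\bigr)\bigl(|g_kz'|\,|g_kw'|\bigr)\longrightarrow0,
\]
which is absurd. Hence $\ell^+(p)=\eps\,\ell^-(-p')$ with $\eps=\pm1$. The sign
depends continuously on the pair $(p,p')$, and these pairs form a space
homeomorphic to $\HH^n\times\HH^n\times\partial\HH^n$, which is connected. So
$\eps$ is constant.

Keeping $p'$ fixed, we see that $\ell^+(p)$ depends only on $a$; call it
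$\xi(a)$. The map $\xi$ is equivariant. It is continuous because $p\mapsto p^+$
restricts to a homeomorphism on each unit tangent sphere. Finally
$\ell^-(-p')=\eps\,\xi(a)$, and $a$ is the backward endpoint of $-p'$.
\end{proof}

\subsection{The limit set is acausal}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Two distinct points of $\partial\HH^n$ are the endpoints of a geodesic. Since
$\ell$ takes its values in $\cY$, Proposition~\ref{pro.xi} gives
\[
\eps\,\sca{\xi(a)}{\xi(b)}<0\qquad\text{for all }a\neq b.
\]
In particular $\xi$ is injective, hence an embedding. If
$\rho(\gamma_k)\to\mathrm{id}$ for some sequence $\gamma_k$ in $\Gamma$, then
$\xi(\gamma_ka)\to\xi(a)$, and so $\gamma_ka\to a$, for every $a$. By
\S~\ref{sub.flow}\,(b), $\gamma_k$ is trivial for large $k$. Thus $\rho$ is
faithful and discrete.

If $\eps=1$, the invariant set $\xi(\partial\HH^n)$ is an acausal sphere by
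Lemma~\ref{le.sphere}\,(1), and $\rho$ is quasi-Fuchsian. If $\eps=-1$, then
$n=2$ by Lemma~\ref{le.sphere}\,(2), and Lemma~\ref{le.sphere}\,(1) applied to
$\sigma\circ\xi$ shows that $\rho^\sigma$ is quasi-Fuchsian.

Suppose finally that $n=2$ and that $\rho$ and $\rho^\sigma$ are both
quasi-Fuchsian. Then $\rho$ preserves two curves $\{\alpha=F(\beta)\}$ and
$\{\beta=G(\alpha)\}$ of $\SS^1\times\SS^1$, with $F$ and $G$ contracting, and
we can take $\xi(\partial\HH^2)$ as one of them. The contracting map $G\circ F$
of the circle has exactly one fixed point, so the two curves meet exactly
once. Their common point is fixed by $\rho(\Gamma)$. Hence $\Gamma$ fixes a point
of $\partial\HH^2$, which is impossible for a lattice.
\end{proof}

\begin{remark}\label{rk.example}
Both signs occur for $n=2$. Let $\rho_0$ be the inclusion of $\Gamma$ in the
stabilizer of a point $V\in\AdS_3$, and view $\HH^2$ as a sheet of
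$\AdS_3\cap V^\perp$. As in \cite[\S~5.2]{merigot}, put
$\ell^\pm(x,\dot x)=\SS(x\pm\dot x)$, and for $w\in\{x,\dot x\}^\perp$ give
$\mathrm d_{x\pm\dot x}\SS(w)$ the norm $(\mathrm q(w)+2\sca{w}{V}^2)^{1/2}$.
The flow multiplies $x\pm\dot x$, and hence these norms, by $e^{\pm t}$. So
$\rho_0$ is Anosov, with $\eps=1$. The pair $(\sigma\ell^+,-\sigma\ell^-)$ also
takes its values in $\cY$. With the transported norms it makes $\rho_0^\sigma$
Anosov, with $\eps=-1$. By Theorem~\ref{thm.main}, $\rho_0^\sigma$ is not
quasi-Fuchsian. In \cite{merigot} the sign is lost in Lemma~5.10: an attracting
fixed point is unique in projective space, but it has two antipodal lifts to
$\Ein_n$.
\end{remark}

\section{The associated spacetimes are GHC}\label{sec.ghc}

Assume that the Anosov representation $\rho$ is quasi-Fuchsian, that is,
$\eps=1$. Put $\Lambda:=\xi(\partial\HH^n)$ and consider the
$\rho(\Gamma)$-invariant set
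\[
E:=\{x\in\AdS_{n+1}\;;\;\sca{x}{\zeta}<0\text{ for all }\zeta\in\Lambda\}.
\]

\begin{prop}
The set $E$ is the invisible domain of $\Lambda$, and is open and non-empty. The
action of $\Gamma$ on $E$ is free and properly discontinuous, and the quotient
is a GHC spacetime.
\end{prop}

This is known \cite{merigot,barbot,BM}. Each of the three subsections below
proves one part. We use Geroch's volume time \cite{geroch} where
\cite{merigot} uses the cosmological time.

\subsection{The invisible domain}
Let $\DD^n$ be the hemisphere $\{x_0>0\}$ of $\SS^n$. In the usual conformal
model, $(\theta,\rx)\in\SS^1\times\DD^n$ stands for the point
$x_0^{-1}(\cos\theta,\sin\theta,x_1,\dots,x_n)$ of $\AdS_{n+1}$, and the metric
is $x_0^{-2}(-d\theta^2+ds^2)$. Let $f$ be given by Lemma~\ref{le.sphere}. The
point $(\theta,\rx)$ lies in $E$ if and only if
$\cos d(\rx,\ry)<\cos(\theta-f(\ry))$ for all $\ry\in\SS^{n-1}$. In that case
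$\theta-f(\ry)$ is never an odd multiple of $\pi$. By connectedness, exactly one
real determination of $\theta$ has $|\theta-f(\ry)|<\pi$ for all $\ry$, and the
condition becomes $|\theta-f(\ry)|<d(\rx,\ry)$. Thus $E$ is identified with the
set of points of $\RR\times\DD^n$ causally related to no point of the graph of
$f$, which is by definition the invisible domain:
\[
E=\{f^-(\rx)<\theta<f^+(\rx)\},
\]
where $f^-(\rx)=\max_\ry\,(f(\ry)-d(\rx,\ry))$ and
$f^+(\rx)=\min_\ry\,(f(\ry)+d(\rx,\ry))$. The functions $f^\pm$ are
$1$-Lipschitz on $\overline{\DD}{}^n$ and equal to $f$ on the boundary. Since
$f$ is contracting, $f^-<f^+$ everywhere on $\DD^n$.

\subsection{The action is proper}
For $x\in E$ and $a,b\in\partial\HH^n$, consider the ratio
\[
\delta_x(a,b):=\frac{\sca{\xi(a)}{\xi(b)}}{\sca{x}{\xi(a)}\sca{x}{\xi(b)}},
\]
which underlies the Gromov product of \cite[\S~3.5]{GM}. It does not depend on
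the representatives of the rays. It is continuous and $\Gamma$-invariant in
$(x,a,b)$, and vanishes exactly when $a=b$. Suppose that $x_k\to x$ and
$\rho(\gamma_k)x_k\to x'$ in $E$, the $\gamma_k$ being distinct. Take distinct
points $a_1,a_2,a_3$, and extract a subsequence so that $\gamma_ka_i\to b_i$.
Then $\delta_{x'}(b_i,b_j)=\delta_x(a_i,a_j)$, so the $b_i$ are distinct,
contrary to \S~\ref{sub.flow}\,(b). The action is therefore properly
discontinuous, and it is free because $\Gamma$ has no torsion.

\subsection{A compact Cauchy hypersurface}
Let $J^+$ and $J^-$ denote causal future and past in
$\RR\times\overline{\DD}{}^n$. The functions $\theta-f^\pm$ are non-decreasing
along future oriented causal curves, so a causal curve with endpoints in $E$
stays in $E$. It follows that the $\AdS$ volumes $V^\pm(x)$ of $J^\pm(x)\cap E$
are $\Gamma$-invariant functions of $x\in E$.

The closure $\overline E$ is compact, and meets $\RR\times\partial\DD^n$ only
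along the graph of $f$. For $K\subset E$ compact, $J^\pm(K)\cap\overline E$
avoids this graph, and so is a compact subset of $\RR\times\DD^n$. Hence $V^\pm$
are finite. They are positive, and continuous by dominated convergence since
lightcones have measure zero. Along a future oriented causal curve, $V^-$ is
strictly increasing and $V^+$ is strictly decreasing.

If such a curve is inextendible in $E$, it converges in the future to a point
$x_\infty$ of $\overline E\setminus E$. Since $\theta-f^-$ does not decrease,
$x_\infty$ lies on the graph of $f^+$. Then $J^+(x_\infty)$ misses $E$, so
$V^+\to0$ along the curve. Likewise $V^-\to0$ in the past. The invariant function
$\tau:=\log(V^-/V^+)$ thus maps every inextendible causal curve of $E$
bijectively onto $\RR$. Since curves lift from $\Gamma\backslash E$ to $E$, the
quotient $\Gamma\backslash S$ of $S:=\{\tau=0\}$ is a Cauchy hypersurface.

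Applying this to the vertical segments, we see that
$(\tau,\rx):E\to\RR\times\DD^n$ is a continuous bijection, hence a
homeomorphism by invariance of domain. So $S$ is homeomorphic to $\DD^n$. We
conclude as in \cite[\S~4.1]{barbot}: the connected $n$-manifold
$\Gamma\backslash S$ is homotopy equivalent to $\Gamma\backslash\HH^n$, so
$H_n(\Gamma\backslash S;\ZZ/2)\neq0$, and $\Gamma\backslash S$ is compact.\qed

\end{document}
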